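\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\mbL}{\mathbb L}
\newcommand{\sJ}{\mathsf J}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\oP}{\overline P}
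\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dev}{dev}

\title{Sharp Coercivity of Multicomponent Membranes:\\ from Connecting Orbits to Bending Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the normal coercivity of the multicomponent functionalized free energy about membranes built from a homoclinic or heteroclinic orbit. Chen, Doelman, Promislow and Veerman gave a spectral condition under which the second variation is coercive once order $\eps^{1-d}$ meander modes are removed. We show that their condition is also necessary. If the translational eigenvalue is algebraically simple, then after an $O(\eps)$ relaxation of the profile a number of modes independent of $\eps$ suffices, and we find the optimal order of the coercivity constant for every larger number. We prove a nonlinear counterpart on a neighbourhood of fixed size, and show that the rescaled low eigenvalues converge to those of the Hessian of a bending energy. Nondegenerate critical points of that energy carry exact equilibria with the same Morse index. Finally, the phospholipid-cholesterol bilayer proposed as an example is shown to violate the spectral condition, and we give a symmetric bilayer that satisfies it.
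\end{abstract}

\section{Introduction}
A lipid membrane is a sheet, a few molecules thick, that bends easily while its thickness and composition stay nearly fixed. Functionalized free energies describe such a sheet by a phase field whose cross-section, of width $\eps$, follows a connecting orbit of a second order system \cite{GHPY}. The second variation at such a state has two kinds of soft directions. Meander modes displace the sheet, and pearling modes modulate its width on the scale $\eps$. Bilayers of the scalar functionalized Cahn-Hilliard energy have both \cite{HP,DHPW}, and their pearling is controlled only by lower order terms \cite{CP}. Promislow and Wu extended the model to blends \cite{PW}. Chen, Doelman, Promislow and Veerman \cite{CDPV} then proposed that a non-gradient coupling between species can remove the pearling modes altogether.

Their main result, \cite[Theorem 3.5]{CDPV}, concerns a homoclinic orbit whose weighted linearization has a simple kernel and no positive eigenvalue. In dimension $d$, for interfaces whose curvature bound and reach have a small product, the second variation is uniformly coercive on the complement of the first $N\sim\eps^{1-d}$ meander modes. This discards every undulation longer than a fixed multiple of the thickness, which includes all the scales on which a membrane acts as an elastic surface. One would like to discard only the finitely many modes that are not stable for a limiting bending energy, and to know the stiffness of the rest. In this paper we prove such a statement and identify the orbits for which it holds.

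The closest estimate on these longer scales concerns the scalar kink of a double well. Fei and Liu \cite[Theorem 1.2]{FL} bounded the second variation of the phase-field Willmore energy from below at approximate solutions of the Willmore flow; see \cite{Chen24} for the volume preserving flow. Their argument, like that of \cite{XChen} for the Allen-Cahn operator, is built on the ground state of a self-adjoint operator. For the same scalar energy the Gamma-limit in dimensions two and three was found in \cite{RS}, and solutions near Clifford tori and periodic Willmore curves were constructed in \cite{Rizzi,MMR}. The linearizations considered here are not self-adjoint, and no symmetry of the profile is assumed.

\subsection{The Multicomponent Functionalized Energy}
Let $\Omega$ be a periodic box of dimension $d\ge2$. For $u\in H^2\cap L^\infty(\Omega;\R^n)$ we set
\begin{equation}\label{e:F}
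\cF[u]=\int_\Omega \frac12|\cR(u)|^2-\eps^2\Big(P(u)+\frac{\eps^2}{2}\sum_{i=1}^d\partial_iu\cdot B\,\partial_iu\Big)dx,
\qquad \cR(u):=\eps^2D^2\Delta u-F(u).
\end{equation}
Here $D$ is a positive diagonal matrix, $B$ is a symmetric matrix, and $F:\R^n\to\R^n$ and $P:\R^n\to\R$ are smooth. This is the energy of \cite{CDPV} with a weak functionalization term of the usual form. Their coercivity theorem is stated for $P=0$ and $B=0$.

In Section 2 we attach two properties to a connecting orbit. It is \emph{robust} if it satisfies the spectral hypothesis of \cite{CDPV}, and \emph{stiff} if in addition the zero eigenvalue is algebraically simple. Proposition~\ref{p:PCB} shows that the phospholipid-cholesterol bilayer of \cite{CDPV} is not robust. Proposition~\ref{p:example} gives a quadratic system with a stiff symmetric bilayer, so the mechanism proposed there does occur.

Section 3 contains the coercivity estimates. Theorem~\ref{t:fixed} shows that robustness is necessary and sufficient for coercivity with $N\sim\eps^{1-d}$. It covers heteroclinic orbits and needs no smallness of the curvature or reach. The main result is Theorem~\ref{t:sharp}. Let $\beta_j^2$ be the eigenvalues of the Laplacian of the interface. For a stiff orbit with a relaxed profile, the coercivity constant on the complement of $N$ meander modes has the order
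\[
\min\{1,\eps^4\beta_N^4\}\qquad\text{for every $N$ with }\beta_N\ge\beta_*,
\]
where $\beta_*$ does not depend on $\eps$. No other $N$ constraints give a better order, and the bound fails for every orbit that is not stiff. Theorem~\ref{t:nonlinear} is a nonlinear estimate on an $L^\infty$ neighbourhood whose size does not depend on $\eps$.

In Section 4 we pass to the limit. Theorem~\ref{t:limit} identifies the limit of each eigenvalue, divided by $\eps^4$, through the Hessian of a bending energy. We know of no earlier proof of this even for the scalar kink. Theorem~\ref{t:equilibria} constructs exact equilibria, among them stable vesicles in the plane and stable triply periodic membranes in space.

The framework and its terminology come from \cite{CDPV}. The splitting into a displacement and a remainder follows \cite{XChen,FL}, and for the scalar kink the lower bound in Theorem~\ref{t:sharp}(a) is essentially the inequality of \cite{FL}. We obtain the required cancellations from exact commutator identities, in the spirit of the inner variations used for the Allen-Cahn energy in \cite{Le}. The construction of equilibria follows the pattern of \cite{PR}. We do not treat mass constraints or dynamics, and for strong functionalization we obtain only the range in Remark~\ref{r:bare}.

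\subsection{Notation}
On $\Omega$ we use the scaled inner product $\la u,v\ra:=\eps^{-1}\int_\Omega u\cdot v\,dx$, its norm $\|\cdot\|$, and
\[
\|v\|_\eps^2:=\|\eps^2\Delta v\|^2+\|v\|^2 .
\]
Subscripts $\R$ and $\Gamma$ indicate the usual $L^2$ structure on those sets, and $\dag$ denotes the $L^2$ adjoint. Put
\[
\cL_u:=\eps^2D^2\Delta-\nabla F(u),\qquad S(u):=\nabla P(u)-\eps^2B\Delta u,\qquad S'_u:=\nabla^2P(u)-\eps^2B\Delta .
\]
The first variation of $\cF$ is $G(u):=\cL_u^\dag\cR(u)-\eps^2S(u)$. The second variation $\mbL_u$ has the quadratic form
\begin{equation}\label{e:Q}
Q_u(v)=\la\mbL_uv,v\ra=\|\cL_uv\|^2-\la\cR(u),\nabla^2F(u)(v,v)\ra-\eps^2\la S'_uv,v\ra,\qquad v\in H^2(\Omega).
\end{equation}
Positive constants $c,C$ are independent of $\eps$ and $N$. Unless we say otherwise they are also uniform over the class of interfaces in Definition~\ref{d:adm}.

\section{Connecting Orbits}
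This section collects the one-dimensional estimates and tests their hypotheses on two models.

\subsection{Robust and stiff connections}
The following holds throughout.

\begin{ass}\label{a:main}
The zeros $a_\pm$ of $F$, which may coincide, are normally hyperbolic: $D^{-2}\nabla F(a_\pm)$ has no eigenvalue in $(-\infty,0]$. Both $P$ and $\nabla P$ vanish at $a_\pm$. The freeway connection $u_*$ is a nonconstant solution of $D^2u''=F(u)$ on $\R$ with $u_*(\pm\infty)=a_\pm$.
\end{ass}

We write
\[
\psi:=u_*',\qquad L:=D^2\partial_z^2-\nabla F(u_*),\qquad L_k:=L-kD^2\quad(k\ge0).
\]
At both ends, the first order form of $L_k\phi=0$ is hyperbolic with an $n$-dimensional stable space. By the theory of exponential dichotomies \cite[Chapter 3]{KP}, $L_k:H^2(\R)\to L^2(\R)$ is Fredholm of index zero. Moreover an $H^2$ solution of $L_k\phi=h$ or $L_k^\dag\phi=h$ is a Schwartz function whenever $h$ is. In particular $\psi\in\ker L$ is Schwartz.

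\begin{defn}
The connection is \emph{robust} if $\ker L=\R\psi$ and $\ker L_k=\{0\}$ for all $k>0$. In that case let $\psi^\dag$ span $\ker L^\dag$, with $\|\psi^\dag\|_\R=1$, and set
\[
c_*:=\la D^2\psi,\psi^\dag\ra_\R,\qquad \sigma:=c_*^2 .
\]
A robust connection is \emph{stiff} if $\sigma>0$, that is, if $0$ is an algebraically simple eigenvalue of $D^{-2}L$.
\end{defn}

For a robust connection let $\phi_1\perp\psi$ be the Schwartz solution of
\begin{equation}\label{e:phi1}
L\phi_1+D^2\psi=c_*\psi^\dag .
\end{equation}
Since $L(z\psi)=2D^2\psi'$, we also have
\begin{equation}\label{e:scaling}
\la D^2\psi',\psi^\dag\ra_\R=0=\la D^2\psi,(\psi^\dag)'\ra_\R .
\end{equation}
This identity will take the place of parity.

We fix a Schwartz function $\chi$ with $\la\chi,\psi\ra_\R=1$, which will be the profile of the meander modes. A multiple of $\psi$ is always allowed. The choice in \cite{CDPV} is a multiple of $\psi^\dag$, and the condition $\la\psi,\psi^\dag\ra_\R\ne0$ is implicit there. Set $\|\phi\|_k:=\|\phi\|_{H^2(\R)}+k\|\phi\|_\R$.

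\begin{lem}\label{l:1d}
Let $u_*$ be robust and $\gamma>0$. For $\phi\in H^2(\R)$,
\begin{equation}\label{e:1d-a}
\|\phi\|_k\le C\big(\|L_k\phi\|_\R+|\la\phi,\chi\ra_\R|\big)\quad(k\ge0),\qquad
\|\phi\|_k\le C_\gamma\|L_k\phi\|_\R\quad(k\ge\gamma^2).
\end{equation}
If $u_*$ is stiff, then for all $k\ge0$ and $q\in\R$,
\begin{equation}\label{e:1d-b}
\|\phi\|_k+|q|\le C\big(\|L_k\phi+qD^2\psi\|_\R+(1+k)|\la\phi,\chi\ra_\R|\big).
\end{equation}
\end{lem}

\begin{proof}
The Fourier transform and the boundedness of $\nabla F(u_*)$ give $k_1\ge1$ such that $\|\phi\|_k\le C\|L_k\phi\|_\R$ for $k\ge k_1$. On a compact interval of $k$, a norm continuous family of injective Fredholm operators is uniformly bounded below. We apply this to $\phi\mapsto(L_k\phi,\la\phi,\chi\ra_\R)$ on $[0,k_1]$ and to $L_k$ on $[\gamma^2,k_1]$, and obtain \eqref{e:1d-a}.

For $k>0$ put $\tilde\phi:=\phi-q\psi/k$. Then
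\[
L_k\phi+qD^2\psi=L_k\tilde\phi,\qquad q=k\la\phi-\tilde\phi,\chi\ra_\R .
\]
For $k\ge k_1$ these identities and the bound on $\|\tilde\phi\|_k$ give \eqref{e:1d-b}. They also show that the Fredholm operator $(\phi,q)\mapsto(L_k\phi+qD^2\psi,\la\phi,\chi\ra_\R)$ is injective for every $k>0$. If $(\phi,q)$ lies in its kernel at $k=0$, pairing with $\psi^\dag$ gives $qc_*=0$. Hence $q=0$ and then $\phi=0$. Compactness of $[0,k_1]$ completes the proof.
\end{proof}

\subsection{Two bilayer models}
The phospholipid-cholesterol model of \cite[Section 2.3]{CDPV} has $D=\mathrm{diag}(1,\delta)$ and
\[
F_1=W'(u_1)-\frac1{3\delta}\,b(u_1)^2u_2^2\,T_{\rm o}(u_1),\qquad F_2=u_2-b(u_1)u_2^2,
\]
with $W,T_{\rm o},b$ smooth and $b>0$. Its fast-slow homoclinic orbits $(u_1,u_2)$, see \cite[Theorem 2.5]{CDPV} and \cite{DV}, are bounded uniformly in $\delta$. As $\delta\to0$ they satisfy
\[
u_1(\delta y)\to s_*\ \text{ locally uniformly},\qquad u_2(\delta y)\to\tfrac{3}{2b(s_*)}\sech^2(y/2)\ \text{ uniformly}.
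\]

\begin{prop}\label{p:PCB}
For these orbits $D^{-2}L$ has a real eigenvalue $k=(\frac54+o(1))\delta^{-2}$. Hence they are not robust for small $\delta$.
\end{prop}

\begin{proof}
In the variable $y=z/\delta$ we have $\delta^2D^{-2}L=\partial_y^2-M_\delta$, where the rows of $M_\delta$ are $\delta^2\nabla F_1=O(\delta)$ and $\nabla F_2=(-b'(u_1)u_2^2,\,1-2b(u_1)u_2)$. So $M_\delta$ converges uniformly. The limit operator is lower triangular, with diagonal entries $\partial_y^2$ and $\partial_y^2-1+3\sech^2(y/2)$. The second entry has the isolated simple eigenvalue $\frac54$, with eigenfunction $\sech^3(y/2)$, and $\frac54$ lies in the resolvent set of the first. An algebraically simple isolated eigenvalue persists under small bounded perturbations \cite[Section IV.3]{Kato}. It stays real because the spectrum is invariant under conjugation.
\end{proof}

Proposition~\ref{p:PCB} and Theorem~\ref{t:fixed} below contradict Theorem 3.9 and Corollary 3.10 of \cite{CDPV}, as numbered in the arXiv version. The proof given there treats $\delta^2k$ as small, and so does not see this eigenvalue. The same eigenvalue is familiar from the break-up of homoclinic stripes \cite{DvdP,KSWW}. The next example follows the suggestion in \cite{CDPV} that non-gradient terms can move the pearling eigenvalue off the real axis.

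\begin{prop}\label{p:example}
Identify $\R^2$ with $\mathbb C$, and let $D=I$ and $F(u)=e^{i\vartheta}(4u-6u^2)-\tau\bar u$. For each small $\vartheta\ne0$ and all sufficiently small $\tau>0$, there is an even, stiff connection homoclinic to $0$.
\end{prop}

\begin{proof}
For small $(\vartheta,\tau)$ the origin is normally hyperbolic. At $\vartheta=\tau=0$ we have the solution $\sech^2z$, and $L$ consists of two copies of $\partial_z^2-4+12\sech^2z$. This operator has the spectrum $(-\infty,-4]\cup\{-3,0,5\}$ and an odd kernel. The implicit function theorem in even $H^2$ functions gives a locally unique solution $u_*(\vartheta,\tau)$, smooth in the parameters. The spectrum of $L$ in $\{\mathrm{Re}\,k>-1\}$ consists of two eigenvalues near $5$ and two near $0$, counted algebraically. The latter are $0$ and a number $t(\vartheta,\tau)$. This number is real and smooth, since it is the trace of $L$ on the corresponding spectral subspace.

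For $\tau=0$ we have $u_*=\sech^2(e^{i\vartheta/2}z)$ and $L$ is complex linear. Thus $\psi$ and $i\psi$ lie in its kernel, and $t(\vartheta,0)=0$. Also $L$ multiplies $\sech^3(e^{i\vartheta/2}z)$ by $5e^{i\vartheta}$, so as a real operator it has the eigenvalues $5e^{\pm i\vartheta}$. For $\vartheta=0$ the solution is real and $L$ is diagonal, its second entry being the first minus $2\tau$. Thus $t(0,\tau)=-2\tau$.

It follows that $t=\tau(-2+O(|\vartheta|+|\tau|))<0$ for $\tau>0$. For fixed $\vartheta\neq0$ the pair near $5$ remains non-real when $\tau$ is small. So the only eigenvalue in $[0,\infty)$ is $0$, and it is algebraically simple.
\end{proof}

\section{Normal Coercivity of Freeway Manifolds}
We now wrap a connection around a curved interface and estimate the energy near the resulting state.

\subsection{Freeway manifolds and their relaxation}

\begin{defn}\label{d:adm}
Let $K,\ell>0$ with $2\ell K<1$. The admissible class $\cG_{K,\ell}$ consists of the smooth closed hypersurfaces $\Gamma\subset\Omega$, with a unit normal $\nu$, that have the following properties. The area $|\Gamma|$, the shape operator $A=\nabla_s\nu$ and its first four covariant derivatives are bounded by $K$. The map $(s,\rho)\mapsto s+\rho\nu(s)$ is injective on $\Gamma\times(-2\ell,2\ell)$; its image is the reach of $\Gamma$. If $a_+\ne a_-$, we also require that $\Gamma$ divide $\Omega$ into open sets $\Omega_\pm$, with $\nu$ pointing from $\Omega_-$ into $\Omega_+$.
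\end{defn}

On the reach put $z=\rho/\eps$, $H=\operatorname{tr}A$ and $\cJ=\det(I+\rho A)$. Then $dx=\eps\cJ\,dz\,ds$ and
\begin{equation}\label{e:Lap}
\eps^2\Delta=\partial_z^2+\eps\kappa\,\partial_z+\eps^2\Delta_\rho,\qquad \kappa=\partial_\rho\log\cJ=H-\rho|A|^2+O(\rho^2).
\end{equation}
Here $\Delta_\rho$ is the Laplacian of the parallel surface, pulled back to $\Gamma$. Its coefficients are smooth functions of $\rho$, $A$ and $\nabla_sA$, and $\Delta_0=\Delta_s$. We write $\sJ:=\Delta_s+|A|^2$ for the Jacobi operator. Let $\theta_j$ be an orthonormal eigenbasis with $-\Delta_s\theta_j=\beta_j^2\theta_j$ and $0=\beta_0\le\beta_1\le\cdots$. Uniformly on $\cG_{K,\ell}$,
\begin{equation}\label{e:elliptic}
\|f\|_{H^2(\Gamma)}\le C(\|\Delta_sf\|_\Gamma+\|f\|_\Gamma),\qquad
\big\||\nabla_sf|^2\big\|_\Gamma\le C\|f\|_{L^\infty}\|f\|_{H^2(\Gamma)} .
\end{equation}
The first bound follows from the Bochner and Gauss formulas, the second from integrating $|\nabla_sf|^4$ by parts. By the chain rule, $\|v\|_\eps$ controls $(\eps\nabla_s)^i\partial_z^jv$ on the reach for $i+j\le2$.

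Fix $\xi_0\in C_c^\infty((-2\ell,2\ell);[0,1])$ equal to $1$ on $[-\ell,\ell]$, and write $\xi=\xi_0(\eps z)$. The \emph{dressing} $u_\Gamma$ equals $\xi u_*(z)+(1-\xi)a_{\operatorname{sign}z}$ on the reach and equals $a_\pm$ elsewhere. The dressings of admissible interfaces form the freeway manifold. We define the meander space and a projection along the normal by
\[
X_N:=\operatorname{span}\{\xi\chi(z)\theta_j(s):0\le j<N\},\qquad \Pi v(s):=\int\xi\,\chi\cdot v\,\cJ\,dz .
\]
Then $v\in X_N^\perp$ exactly when $\Pi v\perp\theta_j$ for all $j<N$.

We write $\cO_m(\eps^i)$ for a function supported in the reach such that, for all $j$ and $l$, its derivatives $\nabla_s^{m'}\partial_z^j$ with $m'\le m$ are bounded by $C_{j,l}\,\eps^i(1+|z|)^{-l}$. The derivatives of $\xi$ are supported where $|z|\ge\ell/\eps$. Their products with Schwartz functions of $z$ are therefore $\cO_m(\eps^i)$ for every $i$.

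The residual of the dressing is $\eps HD^2\psi$ at leading order. Part of it can be removed by deforming the profile.

\begin{lem}\label{l:relax}
Let $u_*$ be robust and $M\ge3$. There are functions
\[
U=u_\Gamma+\xi\sum_{i=1}^M\eps^iU_i,\qquad V=\xi\sum_{i=1}^M\eps^iV_i,\qquad g=\sum_{i=3}^M\eps^ig_i(s),
\]
with $U_1=H\phi_1$ and $V_1=c_*H\psi^\dag$, such that
\begin{equation}\label{e:relax}
\cR(U)=V+\cO_0(\eps^{M+1}),\qquad \cL_U^\dag V-\eps^2S(U)=g\,\partial_zU+\cO_0(\eps^{M+1}).
\end{equation}
Each $g_i$ is a polynomial in $A$ and its first $i-1$ derivatives. Each $U_i$ and $V_i$ is a finite sum of such polynomials times Schwartz functions of $z$. For $M=3$ the remainders are uniform on $\cG_{K,\ell}$. For every $M$ and $m$ they are $\cO_m(\eps^{M+1})$, with constants that depend on finitely many further derivatives of $A$.
\end{lem}

\begin{proof}
Drop the cut-off and the remainders in \eqref{e:relax}, and allow terms $g_1$ and $g_2$. Expand $\kappa$ and $\Delta_\rho$ in $\rho=\eps z$, and expand $F$ and $P$ about $u_*$. At order $\eps^i$ we obtain
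\[
LU_i-V_i=r_i,\qquad L^\dag V_i-g_i\psi=r_i^\dag,
\]
where the right-hand sides involve only terms of lower index. The second equation is solvable for exactly one $g_i$, and it determines $V_i$ up to a multiple of $\psi^\dag$. Exactly one multiple makes the first equation solvable, and we normalize $U_i\perp\psi$. The stated structure follows by induction.

At first order $r_1=-HD^2\psi$ and $r_1^\dag=0$. So $g_1=0$, and \eqref{e:phi1} gives $U_1$ and $V_1$. At second order
\[
\la r_2^\dag,\psi\ra_\R=-H\la D^2V_1',\psi\ra_\R+\la V_1,\nabla^2F(u_*)(U_1,\psi)\ra_\R+\la\nabla P(u_*)-B\psi',\psi\ra_\R .
\]
The first term vanishes by \eqref{e:scaling}, and the third is the integral of an exact derivative. For the second, differentiate $V_1=LU_1+HD^2\psi$ to get
\[
\nabla^2F(u_*)(U_1,\psi)=LU_1'+HD^2\psi'-V_1' .
\]
Each term on the right is orthogonal to $\psi^\dag$. Hence $g_2=0$.

Taylor's theorem bounds the remainders, and restoring $\xi$ changes them by $\cO_m(\eps^{M+1})$. For $M=3$ they involve at most two tangential derivatives of $U_3$ and $V_3$, hence at most four of $A$.
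\end{proof}

We call $U$ the \emph{relaxed dressing} of order $M$, and put $p:=\partial_zU$, extended by zero. Then
\begin{equation}\label{e:pV}
U=u_\Gamma+\cO_2(\eps),\qquad p=\xi\psi+\cO_2(\eps),\qquad V=\eps c_*H\xi\psi^\dag+\cO_2(\eps^2).
\end{equation}
We also set $\dev(u):=\|u-u_\Gamma\|_{L^\infty}+\|\cR(u)\|_{L^\infty}$. Both $\dev(u_\Gamma)$ and $\dev(U)$ are $O(\eps)$.

\subsection{Coercivity at the scale of the thickness}
The first step transfers Lemma~\ref{l:1d} to $\Omega$. We localize at distance $\sqrt\eps$ from $\Gamma$, and for this reason $\ell K$ need not be small.

\begin{lem}\label{l:glue}
Let $\gamma>0$. Suppose that $\eps$ and $\|u-u_\Gamma\|_{L^\infty}$ are sufficiently small, depending on $\gamma$ in part (a), and let $w\in H^2(\Omega)$.
\begin{enumerate}
\item[(a)] If $u_*$ is robust, $\eps\beta_N\ge\gamma$ and $w\in X_N^\perp$, then $\|w\|_\eps\le C_\gamma\|\cL_uw\|$.
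\item[(b)] If $u_*$ is stiff, $\Pi w=0$ and $q\in L^2(\Gamma)$, then $\|w\|_\eps+\|q\|_\Gamma\le C\|\cL_uw+q\,\xi D^2\psi\|$.
\end{enumerate}
\end{lem}

\begin{proof}
By absorption it suffices to treat $u=u_\Gamma$. Write $\cL=\cL_{u_\Gamma}$, take $q=0$ in case (a), and put
\[
Z:=\cL w+q\,\xi D^2\psi,\qquad \Lambda:=\|Z\|+\sqrt\eps\,\big(\|w\|_\eps+\|q\|_\Gamma\big).
\]
Let $\zeta=\xi_0(\sqrt\eps z)$, $w_{\rm in}=\zeta w$ and $w_{\rm out}=w-w_{\rm in}$. By \eqref{e:Lap}, $\|[\cL,\zeta]w\|\le C\sqrt\eps\|w\|_\eps$.

\medskip\noindent\underline{Outer part}: Since $\psi$ decays rapidly, $\|\cL w_{\rm out}\|\le C\Lambda$. On the support of $w_{\rm out}$ we have $u_\Gamma=a_\pm+O(\eps)$. Normal hyperbolicity gives
\[
|(tD^2+\nabla F(a_\pm))y|\ge c(1+t)|y|\qquad(t\ge0,\ y\in\mathbb C^n).
\]
We expand $w_{\rm out}$ in a Fourier series, treating its parts in $\Omega_+$ and $\Omega_-$ separately if $a_+\ne a_-$. This yields $\|w_{\rm out}\|_\eps\le C\Lambda$.

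\medskip\noindent\underline{Inner part}: On the support of $\zeta$ we have $|\rho|\le2\ell\sqrt\eps$ and $u_\Gamma=u_*(z)$. By \eqref{e:Lap}, on the cylinder $\Gamma\times\R$ with measure $ds\,dz$,
\[
\big\|(L+\eps^2D^2\Delta_s)w_{\rm in}+qD^2\psi\big\|_{L^2(\Gamma\times\R)}\le C\Lambda .
\]
Write $w_{\rm in}=\sum w_j(z)\theta_j$, $q=\sum q_j\theta_j$ and $k_j=\eps^2\beta_j^2$. The last bound becomes $\sum_j\|L_{k_j}w_j+q_jD^2\psi\|_\R^2\le C\Lambda^2$. The function
\[
m:=\int\chi\cdot w_{\rm in}\,dz-\Pi w=\int(\zeta-\xi\cJ)\,\chi\cdot w\,dz
\]
satisfies $\|(1-\eps^2\Delta_s)m\|_\Gamma\le C\eps\|w\|_\eps$, because $(\zeta-\xi\cJ)\chi=\cO_2(\eps)$. Moreover $\la w_j,\chi\ra_\R=\la m,\theta_j\ra_\Gamma$ for $j<N$ in case (a), and for all $j$ in case (b).

In case (a) we use the first bound of \eqref{e:1d-a} for $j<N$ and the second for $j\ge N$. In case (b) we use \eqref{e:1d-b}. Summation gives $\sum_j(\|w_j\|_{k_j}^2+q_j^2)\le C\Lambda^2$. By \eqref{e:Lap} and \eqref{e:elliptic}, $\|w_{\rm in}\|_\eps+\|q\|_\Gamma\le C\Lambda$.

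Adding the two parts and absorbing the $\sqrt\eps$ term proves the lemma.
\end{proof}

\begin{thm}\label{t:fixed}
Let $u_*$ be robust. For every class $\cG_{K,\ell}$ and every $\gamma>0$ there are $\eps_0,\eta,\mu>0$ such that
\begin{equation}\label{e:fixed}
Q_u(v)\ge\mu\|v\|_\eps^2\qquad\text{for all }v\in X_N^\perp,
\end{equation}
whenever $\eps<\eps_0$, $\Gamma\in\cG_{K,\ell}$, $\eps\beta_N\ge\gamma$ and $\dev(u)\le\eta$. Conversely, if $u_*$ is not robust, then for every admissible $\Gamma$ and every sufficiently small $\gamma$ there are no such constants, even for $u=u_\Gamma$.
\end{thm}

\begin{proof}
By \eqref{e:Q}, $|Q_u(v)-\|\cL_uv\|^2|\le C(\eta+\eps^2)\|v\|_\eps^2$. So \eqref{e:fixed} follows from Lemma~\ref{l:glue}(a).

For the converse fix $\Gamma$, $k\ge0$ and a Schwartz function $\phi$. Weyl's law gives $\beta_{j+1}/\beta_j\to1$, so we can choose $j=j(\eps)$ with $\eps^2\beta_j^2\to k$. Let $v=\xi\phi(z)\theta_j/\cJ$. Then $\Pi v=\theta_j\int\xi^2\chi\cdot\phi\,dz$, so $v\in X_N^\perp$ for $N\le j$. By \eqref{e:Lap} and \eqref{e:elliptic}, for any family $u$ with $\dev(u)\to0$,
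\begin{equation}\label{e:quasi}
\|v\|\to\|\phi\|_\R,\qquad Q_u(v)\to\|L_k\phi\|_\R^2 .
\end{equation}
If $L_k$ has a nonzero kernel element $\phi$ for some $k>0$, this contradicts \eqref{e:fixed} for $\gamma^2<k$ and the least $N$ with $\eps\beta_N\ge\gamma$. Otherwise $\dim\ker L\ge2$, and we take $j=0$ and a nonzero $\phi\in\ker L$ with $\la\phi,\chi\ra_\R=0$. Subtracting an $o(1)$ multiple of $\psi$ from $\phi$ gives $\Pi v=0$. Then \eqref{e:quasi} contradicts \eqref{e:fixed} for every $N$.
\end{proof}

\subsection{Sharp coercivity}
Let $U$ be the relaxed dressing. By \eqref{e:pV}, $\Pi p=1+O(\eps)$ in $W^{2,\infty}(\Gamma)$. Hence every $v\in H^2(\Omega)$ splits uniquely as
\begin{equation}\label{e:split}
v=f(s)\,p+w,\qquad \Pi w=0,\qquad f=\Pi v/\Pi p\in H^2(\Gamma).
\end{equation}
For any pair $(f,w)$ we write
\[
\cN(f,w)^2:=\|w\|_\eps^2+\eps^4\|f\|_{H^2(\Gamma)}^2 .
\]

\begin{thm}\label{t:sharp}
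Let $u_*$ be stiff and let $U$ be the relaxed dressing of order $M=3$. For every class $\cG_{K,\ell}$ there are $\eps_0,\beta_*,c,C>0$ such that the following hold for all $\eps<\eps_0$ and $\Gamma\in\cG_{K,\ell}$.
\begin{enumerate}
\item[(a)] For every $v\in H^2(\Omega)$, split as in \eqref{e:split},
\[
c\,\cN(f,w)^2-C\eps^4\|f\|_\Gamma^2\le Q_U(v)\le C\,\cN(f,w)^2 .
\]
\item[(b)] For every $N$ with $\beta_N\ge\beta_*$,
\begin{equation}\label{e:sharp}
Q_U(v)\ge c\min\{1,\eps^4\beta_N^4\}\,\|v\|_\eps^2\qquad\text{for all }v\in X_N^\perp .
\end{equation}
\item[(c)] For the same $N$, every subspace of codimension $N$ in $H^2(\Omega)$ contains some $v\ne0$ with $Q_U(v)\le C\min\{1,\eps^4\beta_N^4\}\|v\|_\eps^2$.
\end{enumerate}
For $M>3$ the same holds, with constants that depend on finitely many further derivatives of $A$. Conversely, if $u_*$ is not stiff, then (b) fails for every admissible $\Gamma$ and for every family $u$ with $\dev(u)\to0$ in place of $U$.
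\end{thm}

The difficulty is that the second term of \eqref{e:Q} is a potential of size $\eps$, while the claim concerns size $\eps^4$. The next lemma contains the cancellation.

\begin{lem}\label{l:expand}
Let $u_*$ be robust. For all $f\in H^2(\Gamma)$ and $w\in H^2(\Omega)$, with no constraint on $\Pi w$,
\begin{equation}\label{e:expand}
Q_U(fp+w)=\big\|\cL_Uw+\eps^2(\sJ f)\,\xi D^2\psi\big\|^2+\eps^4\fb_\eps(f)+O(\eps)\,\cN(f,w)^2 .
\end{equation}
Here $\fb_\eps(f)=\sum_{i=0}^2\int_\Gamma f\,b_{i,\eps}\cdot\nabla_s^if\,ds$, and the tensors $b_{i,\eps}$ are uniformly bounded. For a fixed $\Gamma$ they converge uniformly as $\eps\to0$.
\end{lem}

\begin{proof}
Abbreviate $\cL=\cL_U$, $S'=S'_U$, $F''=\nabla^2F(U)$ and $e=\cR(U)-V=\cO_0(\eps^4)$.

\medskip\noindent{\it Step 1: An exact identity.} Let $T=f\partial_z$, so that $TU=fp$, and let $\cC=[\eps^2\Delta,T]$. Applying $T$ to $\cR(U)$, $\cL^\dag V$ and $S(U)$, the chain rule gives
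\begin{align*}
\cL(fp)&=TV+Y,\qquad Y:=D^2\cC U+Te,\\
\cL^\dag(TV)-F''(fp,\cdot)^tV&=T(\cL^\dag V)+D^2\cC V,\\
S'(fp)&=T\big(S(U)\big)-B\,\cC U .
\end{align*}
Define
\[
\Theta:=T\big(\cL^\dag V-\eps^2S(U)\big)+D^2\cC V+\eps^2B\,\cC U .
\]
The last two identities say that for every $y\in H^2(\Omega)$,
\[
\la\Theta,y\ra=\la TV,\cL y\ra-\la V,F''(fp,y)\ra-\eps^2\la S'(fp),y\ra .
\]
For $v=fp+w$ we have $\cL v=TV+(Y+\cL w)$. Expand \eqref{e:Q} and use the last formula with $y=fp+2w$. The result is
\begin{equation}\label{e:exact}
\begin{aligned}
Q_U(v)={}&\|Y+\cL w\|^2+\la TV,Y\ra+\la\Theta,fp+2w\ra\\
&-\la V,F''(w,w)\ra-\eps^2\la S'w,w\ra-\la e,F''(v,v)\ra .
\end{aligned}
\end{equation}

\medskip\noindent{\it Step 2: The commutators.} By \eqref{e:Lap}, for a function $y$ on the reach,
\[
\cC y=\eps^2(\Delta_\rho f-f\,\partial_\rho\kappa)\,\partial_zy+2\eps^2\la\nabla_sf,\nabla_s\partial_zy\ra_\rho-\eps^3f\,(\partial_\rho\Delta_\rho)y,
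\]
where $\la\cdot,\cdot\ra_\rho$ is the metric of the parallel surface. Let $\mathrm Ef$ stand for any expression $\sum_{i\le2}e_i\cdot\nabla_s^if$ with coefficients $e_i=\cO_0(1)$. Then $\|\mathrm Ef\|\le C\|f\|_{H^2(\Gamma)}$. The dressing $u_\Gamma$ does not depend on $s$, and $-\partial_\rho\kappa=|A|^2+O(\rho)$. So \eqref{e:pV} and \eqref{e:relax} give
\begin{align*}
\cC U&=\eps^2(\sJ f)\,\xi\psi+\eps^3\mathrm Ef,\qquad Y=\eps^2(\sJ f)\,\xi D^2\psi+\eps^3\mathrm Ef,\\
TV&=\eps c_*fH\,\xi(\psi^\dag)'+f\,\cO_0(\eps^2),\\
\Theta&=\eps^3\xi\Big(fg_3\,\psi'+c_*\big(H\sJ f+2\nabla_sf\cdot\nabla_sH\big)D^2(\psi^\dag)'\Big)+\eps^4\mathrm Ef .
\end{align*}

\medskip\noindent{\it Step 3: The cancellation.} Put
\[
\eps^4\fb_\eps(f):=\la TV,Y\ra+\la\Theta,fp\ra-\la e,F''(fp,fp)\ra .
\]
Each term contains one undifferentiated factor $f$. After integration in $z$, every contribution of order $\eps^3$ is a multiple of $\la\psi',\psi\ra_\R$ or of $\la D^2(\psi^\dag)',\psi\ra_\R$. Both vanish, the second by \eqref{e:scaling}. Hence $\fb_\eps$ has the stated form with bounded coefficients. For a fixed smooth $\Gamma$ all the integrands have expansions in powers of $\eps$, so the coefficients converge.

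It remains to bound the other terms of \eqref{e:exact}. We have $|\la\Theta,w\ra|\le C\eps^3\|f\|_{H^2(\Gamma)}\|w\|\le C\eps\cN^2$. The terms containing $V$ or $S'$ and two factors $w$ are $O(\eps)\|w\|_\eps^2$. The remaining terms containing $e$ are $O(\eps^4)(\|f\|_\Gamma+\|w\|)\|w\|$. Finally, replacing $Y$ by its leading part changes $\|Y+\cL w\|^2$ by $O(\eps)\cN^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The upper bound in (a) is immediate from \eqref{e:expand}. For the lower bound, Lemma~\ref{l:glue}(b) with $q=\eps^2\sJ f$ and \eqref{e:elliptic} show that the square in \eqref{e:expand} is at least $c\,\cN^2-C\eps^4\|f\|_\Gamma^2$. Also $|\fb_\eps(f)|\le C\|f\|_\Gamma\|f\|_{H^2(\Gamma)}$. Young's inequality gives (a) for small $\eps$.

If $v\in X_N^\perp$, then $\beta_N^2\|\Pi v\|_\Gamma\le\|\Delta_s\Pi v\|_\Gamma$. Since $\Pi v=f\,\Pi p$, this gives $\beta_N^2\|f\|_\Gamma\le C\|f\|_{H^2(\Gamma)}$. For $\beta_*\ge1$ large enough, (a) therefore yields $Q_U(v)\ge c\,\cN^2$. On the other hand
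\[
\|v\|_\eps^2\le C\big(\cN^2+\|f\|_\Gamma^2\big)\le C\big(1+\eps^{-4}\beta_N^{-4}\big)\cN^2 .
\]
This proves (b).

A subspace of codimension $N$ contains some $v=fp\ne0$ with $f\in\operatorname{span}\{\theta_0,\dots,\theta_N\}$. For this $v$, (a) gives $Q_U(v)\le C\eps^4\beta_N^4\|v\|^2$. Since also $Q_U(v)\le C\|v\|_\eps^2$, (c) follows.

For the converse, if $u_*$ is not robust we use the test functions in the proof of Theorem~\ref{t:fixed}. If $u_*$ is robust and $c_*=0$, then \eqref{e:phi1} gives $L_k(\psi-k\phi_1)=k^2D^2\phi_1$. Apply \eqref{e:quasi} with $\phi=\psi-k\phi_1$ and $N=j$. Then \eqref{e:sharp} would imply $ck^2\le Ck^4$ for all small $k>0$, which is false.
\end{proof}

\begin{rmk}\label{r:bare}
We have $|Q_{u_\Gamma}(v)-Q_U(v)|\le C\eps\|v\|_\eps^2$. So \eqref{e:sharp} also holds at the unrelaxed dressing whenever $\beta_N\ge C\eps^{-3/4}$. The same is true after any further perturbation of this size, such as a strong functionalization term.

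For the full range of $N$ the relaxation cannot be omitted. Take $n=1$, $D=1$, $P=B=0$ and $F(u)=2(u^3-u)$, whose kink $\tanh z$ is stiff. The identity \eqref{e:exact} holds with $U=u_\Gamma$, $V=\cR(u_\Gamma)$ and $e=0$. Here $\cL V=\eps^2(H^2-2|A|^2)\xi\psi'+\cO_0(\eps^3)$, so that
\[
Q_{u_\Gamma}(f\partial_zu_\Gamma)=\eps^2\|\psi'\|_\R^2\int_\Gamma(2|A|^2-H^2)f^2\,ds+O(\eps^3)\|f\|^2_{H^2(\Gamma)} .
\]
On a round sphere with $d\ge4$ the weight is negative. The Morse index of the unrelaxed dressing then tends to infinity as $\eps\to0$.
\end{rmk}

\subsection{Nonlinear coercivity}
Define the bending energy
\begin{equation}\label{e:E}
\cE(\Gamma):=\int_\Gamma\Big(\frac\sigma2H^2-\oP\Big)ds,\qquad \oP:=\int_\R\Big(P(u_*)+\frac12\psi\cdot B\psi\Big)dz .
\end{equation}
For a bounded function $h$ on $\Gamma$ write $\phi^h:=\phi(z+h(s))$, and define the displaced dressing
\[
U[h]:=u_\Gamma+\xi\big(u_*^h-u_*+\eps H\phi_1^h\big).
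\]

\begin{thm}\label{t:nonlinear}
Let $u_*$ be stiff. For every class $\cG_{K,\ell}$ there are $\eta,\eps_0,c,C>0$ with the following property. Let $\eps<\eps_0$, $\Gamma\in\cG_{K,\ell}$, and $u\in H^2(\Omega)$ with $\|u-u_\Gamma\|_{L^\infty}\le\eta$. Then $u=U[h]+w$, where $h\in H^2(\Gamma)$, $\Pi w=0$ and $\|h\|_{L^\infty}+\|w\|_{L^\infty}\le C(\eta+\eps)$, and
\begin{equation}\label{e:nonlinear}
c\,\eps\,\cN(h,w)^2-C\eps^4\le\cF[u]-\eps^3\cE(\Gamma)\le C\eps\,\cN(h,w)^2+C\eps^4 .
\end{equation}
In particular, the infimum of $\cF$ over this ball is $\eps^3\cE(\Gamma)+O(\eps^4)$.
\end{thm}

\begin{proof}
The constants below do not depend on $\eta$.

\medskip\noindent{\it Step 1: Decomposition.} For constant $t$ let $\Phi(s,t):=\Pi(U[t]-u_\Gamma)(s)$. Then $\Phi(s,0)=O(\eps)$ and $\partial_t\Phi=1+O(\eps+|t|)$. So the equation $\Phi(s,h(s))=\Pi(u-u_\Gamma)(s)$ has a unique small solution, and $|h|\le C(\eta+\eps)$. Its right-hand side lies in $H^2\cap L^\infty\subset W^{1,4}$, hence so does $h$. Put $w=u-U[h]$. With $\cN=\cN(h,w)$, \eqref{e:elliptic} gives
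\begin{equation}\label{e:GN}
\eps^2\big\||\nabla_sh|^2\big\|_\Gamma\le C(\eta+\eps)\,\cN .
\end{equation}

\medskip\noindent{\it Step 2: The residual.} Let $V_h:=\eps c_*H\xi(\psi^\dag)^h$. By \eqref{e:Lap}, \eqref{e:phi1} and Taylor's theorem, $\cR(u)=V_h+Z$ with
\[
Z=\cL_{U[h]}w+\eps^2\xi D^2\big(\Delta_sh\,\psi^h+|\nabla_sh|^2(\psi')^h\big)+e_1+e_2 .
\]
Here $|e_2|\le C|w|^2$, while $e_1$ is supported in the reach and
\[
|e_1|\le C(1+|z|)^{-2}\big(\eps^2+\eps^3|\nabla_s^2h|+\eps^3|\nabla_sh|^2\big).
\]
Thus $\|e_1\|\le C(\eps^2+\eps\cN)$. By \eqref{e:GN}, $Z$ differs from $\cL_{u_\Gamma}w+\eps^2\Delta_sh\,\xi D^2\psi$ by at most $C\eps^2+C(\eta+\eps)\cN$ in norm. For small $\eta$ and $\eps$, Lemma~\ref{l:glue}(b) and \eqref{e:elliptic} give
\begin{equation}\label{e:Z}
c\,\cN-C\eps^2\le\|Z\|\le C\cN+C\eps^2 .
\end{equation}

\medskip\noindent{\it Step 3: The cross term.} Since $L^\dag\psi^\dag=0$, we have $\|\cL_{U[h]}^\dag V_h\|\le C(\eps^2+\eps\cN)$. We pair $V_h$ with the four terms of $Z$ in turn. The first, third and fourth contribute $O(\eps^3+\eps^2\cN+\eps\cN^2)$. By \eqref{e:scaling}, the second contributes
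\[
\eps^3\sigma\int_\Gamma H\Delta_sh\,ds+O(\eps^2\cN)=\eps^3\sigma\int_\Gamma h\,\Delta_sH\,ds+O(\eps^2\cN)=O(\eps^3+\eps^2\cN).
\]

\medskip\noindent{\it Step 4: The energy.} We have $\|V_h\|^2=\eps^2\sigma\int_\Gamma H^2\,ds+O(\eps^3)$. Since $\nabla P(a_\pm)=0$, we have $\|\nabla P(U[h])\|\le C$. Also $\eps^2\|\nabla_sh\|_\Gamma^2\le C\cN$. Therefore
\[
\eps^{-1}\int_\Omega\Big(P(u)+\frac{\eps^2}2\sum_i\partial_iu\cdot B\partial_iu\Big)dx=\oP\,|\Gamma|+O(\eps+\cN+\cN^2).
\]
Altogether
\[
\eps^{-1}\cF[u]=\eps^2\cE(\Gamma)+\tfrac12\|Z\|^2+O(\eps^3+\eps^2\cN+\eps\cN^2).
\]
Now \eqref{e:Z} and Young's inequality give \eqref{e:nonlinear}. The value of the infimum follows on taking $u=U[0]$.
\end{proof}

\begin{rmk}
The energy of the unrelaxed dressing has $\|D^2\psi\|_\R^2$ in place of $\sigma$. It overestimates the bending modulus unless $D^2\psi$ is parallel to $\psi^\dag$. For $d\le3$ the Sobolev inequality turns \eqref{e:nonlinear} into the energy barrier
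\[
\cF[u]-\eps^3\cE(\Gamma)\ge c\,\eps^d\|w\|_{L^\infty}^2-C\eps^4 .
\]
\end{rmk}

\section{The Sharp Interface Limit}
In this section $u_*$ is stiff, $\Gamma$ is a fixed admissible interface, and constants may depend on $\Gamma$. Since $\xi_0$ has compact support, the constructions above apply to all surfaces that are $C^\infty$ close to $\Gamma$.

For smooth $f$ let $\Gamma_t=\{s+tf(s)\nu(s)\}$. A dot denotes the derivative at $t=0$ with $s$ fixed, so that $\dot H=-\sJ f$. The $L^2$ gradient of $\cE$ is
\[
\cW=\sigma\big(-\Delta_sH-H|A|^2+\tfrac12H^3\big)-\oP H .
\]
We define the Hessian of $\cE$ by
\begin{equation}\label{e:hess}
\fh(f):=\int_\Gamma f\big(\dot\cW+\tfrac12H\cW f\big)ds=\frac{d^2}{dt^2}\cE(\Gamma_t)\Big|_{t=0}-\frac12\int_\Gamma H\cW f^2\,ds .
\end{equation}
At a critical point this is the usual second variation. It is the form of a self-adjoint operator on $L^2(\Gamma)$ with principal part $\sigma\Delta_s^2$, which we also call $\fh$. Let $\Lambda_0\le\Lambda_1\le\cdots$ be its eigenvalues.

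\subsection{The low-lying spectrum}

\begin{thm}\label{t:limit}
Let $U$ be the relaxed dressing of order $M\ge4$, and let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $\mbL_U$. For every $j$,
\[
\lim_{\eps\to0}\eps^{-4}\lambda_j=\Lambda_j/\|\psi\|_\R^2 .
\]
The same limit holds if $U$ is built on interfaces $\Gamma_\eps$ that converge to $\Gamma$ in $C^\infty$.
\end{thm}

Thus, for small $\eps$, the number of nonpositive eigenvalues of $\mbL_U$ lies between the index of $\fh$ and the sum of its index and nullity.

\begin{proof}
Let $\fb=\lim\fb_\eps$ and $\fq(f):=\sigma\|\sJ f\|_\Gamma^2+\fb(f)$, a closed form on $H^2(\Gamma)$.

\medskip\noindent{\it Step 1: Upper bound.} Let $f$ be smooth and
\begin{equation}\label{e:recovery}
v=fp+\eps^2(\sJ f)\,\xi\phi_1+\cO_2(\eps^3).
\end{equation}
By \eqref{e:phi1}, the function inside the square in \eqref{e:expand} is $\eps^2c_*(\sJ f)\xi\psi^\dag+\cO_0(\eps^3)$. Hence $\eps^{-4}Q_U(v)\to\fq(f)$, while $\|v\|\to\|\psi\|_\R\|f\|_\Gamma$. We let $f$ range over $(j+1)$-dimensional spaces of smooth functions. The min-max principle then bounds $\limsup\eps^{-4}\lambda_j$ by the $j$-th eigenvalue of $\fq$, divided by $\|\psi\|_\R^2$.

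\medskip\noindent{\it Step 2: Lower bound.} Suppose that $\|v_\eps\|\le C$ and $Q_U(v_\eps)\le C\eps^4$, and split $v_\eps=f_\eps p+w_\eps$ as in \eqref{e:split}. Theorem~\ref{t:sharp}(a) gives $\cN(f_\eps,w_\eps)\le C\eps^2$. Along a subsequence $f_\eps\to f$ weakly in $H^2(\Gamma)$ and strongly in $L^2(\Gamma)$. So $\fb_\eps(f_\eps)\to\fb(f)$ and $\|v_\eps-f\xi\psi\|\to0$.

For smooth $\varphi$ on $\Gamma$ we have $\|\cL_U^\dag(\varphi\xi\psi^\dag)\|=O(\eps)$. Therefore
\[
\big\la\eps^{-2}\cL_Uw_\eps+(\sJ f_\eps)\xi D^2\psi,\ \varphi\xi\psi^\dag\big\ra\to c_*\la\sJ f,\varphi\ra_\Gamma,\qquad \|\varphi\xi\psi^\dag\|\to\|\varphi\|_\Gamma .
\]
Taking the supremum over $\varphi$ and using \eqref{e:expand}, we get $\liminf\eps^{-4}Q_U(v_\eps)\ge\fq(f)$.

Apply this to linear combinations of the first $j+1$ orthonormal eigenfunctions of $\mbL_U$, along a subsequence that realizes $\liminf\eps^{-4}\lambda_j$. The limits of these eigenfunctions are orthogonal in $L^2(\Gamma)$, each with norm $1/\|\psi\|_\R$. The min-max principle gives the lower bound that matches Step 1.

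If $\Gamma_\eps\to\Gamma$, we write $\Gamma_\eps$ as a normal graph and transport functions to $\Gamma$. All the estimates are uniform and all the coefficients converge, so both steps apply unchanged.

\medskip\noindent{\it Step 3: Identification of $\fq$.} Let $U^t$ be the relaxed dressing of $\Gamma_t$. We use the coordinates $x=s+tf\nu+\eps z\nu_t$, where $\nu_t$ is the normal of $\Gamma_t$. Since $\dot\nu=-\nabla_sf$, differentiation at $t=0$ with $x$ fixed acts as
\[
-\eps\frac d{dt}=f\partial_z-\eps\,\partial_t-\eps^2z\,(I+\rho A)^{-1}\nabla_sf\cdot\nabla_s .
\]
Hence $v:=-\eps\frac{d}{dt}U^t$ has the form \eqref{e:recovery}. By Lemma~\ref{l:relax}, in these coordinates
\[
G(U^t)=g^t\,\partial_zU^t+\cO_1(\eps^5),\qquad \cF[U^t]=\eps^3\cE(\Gamma_t)+O(\eps^4).
\]
The remainders depend smoothly on $t$, and their $t$-derivatives obey the same bounds.

Differentiate the second relation. Its left-hand side gives $-\la G(U),v\ra=-\eps^3\|\psi\|_\R^2\int_\Gamma g_3f\,ds+O(\eps^4)$. Therefore, on every interface,
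\begin{equation}\label{e:g3}
\|\psi\|_\R^2\,g_3=-\cW .
\end{equation}
Differentiating the first relation gives $\mbL_Uv=fg\,\partial_zp-\eps^4\dot g_3\,\xi\psi+\cO_0(\eps^5)$. We pair this with $v$ and integrate $\partial_zp\cdot p$ by parts in $z$, using $\partial_z\cJ=\eps\kappa\cJ$. This yields
\[
Q_U(v)=-\eps^4\|\psi\|_\R^2\int_\Gamma f\big(\dot g_3+\tfrac12Hg_3f\big)ds+O(\eps^5)=\eps^4\fh(f)+O(\eps^5).
\]
By Step 1, $\fq(f)=\fh(f)$ for all smooth $f$.
\end{proof}

\subsection{Equilibrium membranes}
We call a critical point $\Gamma$ of $\cE$ \emph{nondegenerate} if $\ker\fh$ has dimension $d$ and is spanned by the components $\nu_1,\dots,\nu_d$ of the normal, which generate the translations.

\begin{thm}\label{t:equilibria}
Let $\Gamma$ be a nondegenerate critical point of $\cE$. For small $\eps$ there are interfaces $\Gamma_\eps\to\Gamma$ in $C^\infty$ and smooth critical points $u_\eps$ of $\cF$ with $\|u_\eps-u_{\Gamma_\eps}\|_{L^\infty}\le C\eps$. The eigenvalues of $\mbL_{u_\eps}$ have the limits given in Theorem~\ref{t:limit}. Its kernel is spanned by $\partial_1u_\eps,\dots,\partial_du_\eps$, and its Morse index equals that of $\fh$.
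\end{thm}

\begin{proof}
Translation invariance gives $\la G(u),\partial_iu\ra=0$ for every sufficiently smooth $u$. Fix a large $M$, to be chosen below.

\medskip\noindent{\it Step 1: The interface.} We construct $\Gamma_\eps$ as the normal graph of $\sum_{i=1}^{M-3}\eps^if_i$, such that its function $g$ is $O(\eps^{M+1})$ in $C^\infty$. By \eqref{e:g3}, $g=O(\eps^4)$ on $\Gamma$ itself. Suppose that the current graph has $g=\eps^l\alpha+O(\eps^{l+1})$ with $4\le l\le M$. Since $\eps\partial_iU=\nu_ip+\cO_0(\eps^2)$, translation invariance gives $\int_\Gamma\alpha\nu_i\,ds=0$ for all $i$. So $\fh f_{l-3}=\|\psi\|_\R^2\alpha$ has a smooth solution. By \eqref{e:g3} and \eqref{e:hess}, adding $\eps^{l-3}f_{l-3}$ to the graph cancels the term $\eps^l\alpha$. After finitely many steps, the relaxed dressing $U$ of $\Gamma_\eps$ satisfies $G(U)=\cO_m(\eps^{M+1})$ for every $m$.

\medskip\noindent{\it Step 2: Reduction.} By Theorem~\ref{t:limit}, $\mbL_U$ has exactly $d$ eigenvalues that are $o(\eps^4)$, and the others have modulus at least $c\eps^4$. Let $\mathsf P$ be the orthogonal projection onto the span $E$ of these $d$ eigenfunctions. Fix an integer $r>d/2$, and put $\mathsf n(v):=G(U+v)-G(U)-\mbL_Uv$.

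The operator $\mbL_U$ has principal part $\eps^4D^4\Delta^2$, and derivatives of order $i$ of its coefficients are $O(\eps^{-i})$. By elliptic regularity and the algebra property of $H^r(\Omega)$, there is an exponent $m$, independent of $M$, such that
\begin{gather*}
\|G(U)\|_{H^r}\le C\eps^{M-m},\qquad \|\mbL_U^{-1}(I-\mathsf P)y\|_{H^{r+4}}\le C\eps^{-m}\|y\|_{H^r},\\
\|\mathsf n(v)-\mathsf n(v')\|_{H^r}\le C\eps^{-m}\big(\|v\|_{H^{r+4}}+\|v'\|_{H^{r+4}}\big)\|v-v'\|_{H^{r+4}},
\end{gather*}
the last for $v,v'$ in the unit ball of $H^{r+4}$. Take $M=4m+10$. Then $v\mapsto-\mbL_U^{-1}(I-\mathsf P)(G(U)+\mathsf n(v))$ is a contraction on a ball of radius $C\eps^{M-2m}$ in $H^{r+4}$. Its fixed point gives $u_\eps=U+v$ with $G(u_\eps)\in E$ and $\|v\|_{C^4}\le C\eps^{10}$.

\medskip\noindent{\it Step 3: Conclusion.} The Gram matrix of the functions $\eps\partial_iU$ converges to $\|\psi\|_\R^2\int_\Gamma\nu_i\nu_j\,ds$, which is positive definite. Since $\mbL_U\partial_iU=\partial_iG(U)$, we have $\|(I-\mathsf P)\eps\partial_iU\|\le C\eps^{M-3}$. Hence the functions $\mathsf P\partial_iu_\eps$ form a basis of $E$. As $G(u_\eps)\in E$ is orthogonal to each $\partial_iu_\eps$, it vanishes. Elliptic regularity shows that $u_\eps$ is smooth.

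Finally, $|Q_{u_\eps}(y)-Q_U(y)|\le C\eps^5\|y\|_\eps^2$, and $\|y\|_\eps^2\le C(Q_U(y)+C\|y\|^2)$ by \eqref{e:Q}. So each fixed eigenvalue moves by $O(\eps^5)$. The $d$ eigenvalues that are $o(\eps^4)$ must then be zero, since the independent functions $\partial_iu_\eps$ lie in the kernel.
\end{proof}

For $d\le3$ the energy is smooth on $H^2(\Omega)$. If $\fh\ge0$, then $u_\eps$ is therefore a strict local minimizer modulo translations. Two cases follow at once.

For $d=2$ and $\oP<0$, the circle of radius $(\sigma/(2|\oP|))^{1/2}$ is critical and has $\fh=\sigma\sJ^2$. If it fits in the box, it carries a stable vesicle.

On a minimal surface $\cW=0$ and $\fh=\sigma\sJ^2+\oP\sJ$. The Schwarz P surface in the cubic three-torus has $\dim\ker\sJ=3$, see \cite{Ross,ES}. It therefore carries a stable triply periodic membrane whenever $|\oP|/\sigma$ is smaller than the least modulus of a nonzero eigenvalue of $\sJ$. Both conclusions apply to the symmetric bilayer of Proposition~\ref{p:example}.

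\end{document}
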